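\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bC}{\mathbf C}
\newcommand{\LL}{\mathscr L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Large $N$ limit of the 3D linear sigma model]
{A short proof of the large $N$ limit of the $O(N)$ linear sigma model in 3D}
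\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen, Zhu and Zhu that the marginals of
the $O(N)$ linear sigma model on the three dimensional torus are tight and approach
the massive Gaussian free field at rate $N^{-1/2}$ in Wasserstein distance.
The proof covers every positive mass and every coupling constant, and it also gives
tightness of the renormalized square of the field.
We use the variational method of Barashkov and Gubinelli with a resolvent
decomposition of the covariance, for which the optimal shift at any scale is an
average of conditional expectations of its final value.
The uniform estimates then follow from It\^o's formula, H\"older's inequality and
Gaussian moments, without paraproducts or commutators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we revisit the large $N$ problem studied by Shen, Zhu and Zhu in
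\cite{SZZ22}. For $m>0$ and $\lambda\ge0$, the $O(N)$ linear sigma model on
$\T^3=(\R/\Z)^3$ is the measure on $\R^N$ valued fields formally given by
\begin{equation}\label{eq:measure}
\dif\nu^N(\Phi)\propto\exp\Big(-\int_{\T^3}|\nabla\Phi|^2+m|\Phi|^2
+\frac{\lambda}{2N}|\Phi|^4\dif x\Big)\mathcal D\Phi .
\end{equation}
(Changing the side length of the torus only rescales $m$ and $\lambda$.)
As in \cite{SZZ22}, $\nu^N$ denotes the unique invariant measure of the
renormalized system
\begin{equation}\label{eq:SPDE}
\LL\Phi=-\frac\lambda N|\Phi|^2\Phi
+\Big(\frac{N+2}{N}\lambda\,\mathsf a-\frac{3(N+2)}{N^2}\lambda^2(\mathsf b+r)\Big)\Phi+\xi,
\qquad \LL=\partial_t-\Delta+m,
\end{equation}
in the limit where a mollification of the space-time white noise $\xi$ is removed.
If $Z$ is the stationary solution of the regularized equation $\LL Z=\xi$, the
divergent constants are $\mathsf a=\E Z_1^2$ and
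$\mathsf b=\E[(Z_1^2-\mathsf a)\,\LL^{-1}(Z_1^2-\mathsf a)]$, with $\LL^{-1}$ the
stationary inverse. The finite part $r\in\R$ is arbitrary but independent of
$N$.\footnote{In \cite[Section 2]{SZZ22} the second constant is called
$\tilde b_\eps$, and it is stated to differ from the parabolic constant by a
convergent quantity; thus $\tilde b_\eps=\mathsf b+r+o(1)$. We follow this property,
on which convergence of \eqref{eq:SPDE} depends. The explicit formula given there
for $\tilde b_\eps$ has $(m-\Delta)^{-1}$ in place of $\LL^{-1}$; read literally,
it would diverge three times as fast as $\mathsf b$.}

\subsection{Main results}

Let $\nu=\mathcal N(0,\frac12(m-\Delta)^{-1})$ be the Gaussian free field.
We write $\nu^{N,i}$ for the law of $\Phi_i$ and $\nu^N_k$ for the law of
$(\Phi_1,\dots,\Phi_k)$ under $\nu^N$, and $\mathbb W_{2,k}$ for the quadratic
Wasserstein distance on $(H^{-\frac12-\kappa})^k$.

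\begin{theorem}\label{th:1}
Let $(m,\lambda)\in(0,\infty)\times[0,\infty)$ and $\kappa>0$. There is a constant $c$
such that for every $N$ one can couple $\Phi\sim\nu^N$ and $Z\sim\nu^{\otimes N}$ with
\begin{equation}\label{eq:coupling}
\E\|\Phi_i-Z_i\|_{L^2}^2\le c/N,\qquad 1\le i\le N .
\end{equation}
Consequently $\mathbb W_{2,k}(\nu^N_k,\nu^{\otimes k})\lesssim\sqrt{k/N}$ for all
$k\le N$, and for every $i$ the sequence $(\nu^{N,i})_{N\ge i}$ is tight on
$H^{-\frac12-\kappa}$.
\end{theorem}

The second result concerns the Wick square, whose definition is recalled in
Section~\ref{sec:obs}.

\begin{theorem}\label{th:2}
Let $(m,\lambda)\in(0,\infty)\times[0,\infty)$ and $\kappa>0$. For $\Phi\sim\nu^N$,
\[
\sup_{N\ge1}\E\Big\|\frac1{\sqrt N}\sum_{i=1}^N{:}\Phi_i^2{:}\Big\|_{H^{-1-\kappa}}^2<\infty .
\]
In particular these observables are tight on $B^{-1-\kappa}_{1,1}$ for every $\kappa>0$.
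\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{SZZ22}. There the rate and the
tightness of the observables are obtained for $m\ge1+c_0\lambda(1+\lambda^{59})$, and
the full range of parameters is left as a question.

We mention some related work. The Gaussian limit was predicted by Wilson
\cite{Wil73}. In two dimensions, Kupiainen \cite{Kup80} established the $1/N$
expansion of the pressure, and Shen, Smith, Zhu and Zhu \cite{SSZZ22} proved
convergence of the marginals for large mass. Delgadino and Smith \cite{DS26} recently
removed this restriction, again in two dimensions, by bounding the relative entropy of
$\nu^N$ with respect to $\nu^{\otimes N}$ and applying Talagrand's inequality.
In three dimensions that entropy diverges with the cutoff. The proof in \cite{SZZ22}
is instead a paracontrolled energy estimate for \eqref{eq:SPDE}, building on
\cite{GH21}.

\subsection{Methodology and difficulties}

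We work with the Gibbs measure on a lattice. The formula of F\"ollmer and
Bou\'e--Dupuis \cite{Fol85,BD98,Leh13} represents the field as $W_\infty+U_\infty$,
where $W_t$ is a Gaussian martingale in a scale parameter $t$ and the shift $U_t$
minimizes a cost. Since the components are exchangeable, it suffices to bound the
whole vector $U_\infty$ in $L^2$ uniformly in $N$. The application of this formula to
$\Phi^4_3$ is due to Barashkov and Gubinelli \cite{BG20}. The change of variables
\eqref{eq:ell} and the truncated competitor in Lemma~\ref{lem:comp} are versions of
theirs without paraproducts. Three further points make the argument short.

First, the cost controls the $L^4$ norm of $U_t$ only at $t=\infty$, whereas the error
terms involve all scales. We decompose the covariance by the resolvents
$J_t=(m-\Delta+t)^{-1}$. For this choice the minimizer satisfies
\begin{equation}\label{eq:average}
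U_t=J_t\int_0^t\E[U_\infty|\cF_s]\dif s ,
\end{equation}
so each $L^p$ norm of $U_t$, taken jointly in space and probability, is at most that
of $U_\infty$. The underlying process is Eldan's stochastic localization \cite{Eld13};
see \cite{BBD24} for its relation to renormalization. We have not seen
\eqref{eq:average} used for ultraviolet bounds.

Second, the error terms are of order $\dif t/t$ by power counting, so any gain makes
them integrable. We obtain one by freezing $U$ at an earlier scale $s$ and averaging
the Gaussian field given $\cF_s$. This takes the place of the Besov estimates on
stochastic trees and of the commutator lemmas. The random coefficients are
deterministic in size up to fluctuations of order $N^{-1/2}$, which the quartic term
absorbs, as in \cite{SSZZ22,SZZ22}.

Third, we expand only above a fixed scale. At that scale the potential is a square up
to a constant bounded in $N$, which is Nelson's lower bound in the form used for large
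$N$ in \cite{DS26}. This is why no smallness condition appears.

Singular SPDEs are needed only to match the lattice limit with the dynamical
definitions of $\nu^N$ and of its Wick square. For this we quote the qualitative theory
at fixed $N$ (Proposition~\ref{prop:fixedN}). It is published for $N=1$ and is used
here component by component, as it is in \cite{SZZ22}. Without it, our proof gives
Theorem~\ref{th:1} for every continuum limit point of the lattice measures.

\subsection{Structure of the paper}

Section~\ref{sec:sto} introduces the lattice model, the Gaussian estimates and the
optimal shift, and ends with an energy balance. Section~\ref{sec:uni} proves the uniform
bound on the shift. In Section~\ref{sec:conv} we remove the cutoff and prove
Theorems~\ref{th:1} and~\ref{th:2}.

\subsection{Some notations}

Let $1/\eps$ be an odd integer, $\Lambda=(\eps\Z/\Z)^3$ and
$\int_\Lambda=\eps^3\sum_{x\in\Lambda}$. For $n$ in
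$\Lambda^*=\{n\in\Z^3:|n|_\infty<1/(2\eps)\}$, with addition modulo $1/\eps$, we set
$e_n(x)=e^{2\pi\mathrm i n\cdot x}$ and $\hat f(n)=\int_\Lambda fe_{-n}$.
Convolution operators are identified with their kernels. We use the Euclidean norm on
$\R^N$ and the operator norm on matrices. For random fields on $\Lambda$, norms and
inner products \emph{include the expectation}:
\[
\|f\|_p=\Big(\E\int_\Lambda|f|^p\Big)^{1/p},\qquad (f,h)=\E\int_\Lambda f\cdot h .
\]
We write $\jb t=1+t$, and a dot denotes a derivative in $t$. Constants in $\lesssim$
may depend on $m,\lambda,r$ and on exponents such as $p$ and $\kappa$, but never on
$N$, $\eps$, the scales $s,t$ or the drift. On $\T^3$, $B^\alpha_{p,q}$ are the Besov
spaces, $\bC^\alpha=B^\alpha_{\infty,\infty}$ and $H^\alpha=B^\alpha_{2,2}$.

\section{Stochastic terms and decomposition of the field}\label{sec:sto}

In Sections~\ref{sec:sto} and~\ref{sec:uni} we assume $\lambda>0$. For $\lambda=0$,
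Theorem~\ref{th:uni} is trivial with $u=0$, and Section~\ref{sec:conv} applies unchanged.

\subsection{Renormalization}

Let $A=m-\Delta_\eps$, with $\Delta_\eps$ the nearest neighbor Laplacian. Its symbol
$\omega_n$ satisfies $16|n|^2\le\omega_n-m\le4\pi^2|n|^2$. Set
\[
J_t=(A+t)^{-1},\qquad C_t=\int_0^tJ_s^2\dif s=A^{-1}-J_t,\qquad a_t=C_t(0).
\]
As a random walk resolvent, $J_t$ has a nonnegative kernel with integral
$(m+t)^{-1}$. We use without comment that
$\|J_tf\|_p\le(m+t)^{-1}\|f\|_p$ and $\|AJ_tf\|_2\le\|f\|_2$. Moreover, for $s\le t$,
\begin{equation}\label{eq:a}
\dot a_t=\sum_{n\in\Lambda^*}(\omega_n+t)^{-2}\lesssim\jb t^{-1/2},
\qquad 0\le C_s(x)\le C_t(x)\le a_t\lesssim\jb t^{1/2}.
\end{equation}

On the lattice, $Z_1$ has covariance $\chi_t=\frac12A^{-1}e^{-tA}$ at time lag $t$, and
$e^{-tA}=-2\dot\chi_t$. The constants in \eqref{eq:SPDE} are therefore
\[
\mathsf a=\frac12a_\infty,\qquad
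\mathsf b=-4\int_0^\infty\!\!\int_\Lambda\dot\chi_t\chi_t^2\dif t=\frac16\int_\Lambda C_\infty^3 ,
\]
where powers of the kernels $\chi_t$ and $C_t$ are pointwise. Put $g=\lambda/2$,
$\alpha_N=6(N+2)g^2/N^2$, and for $z\in\R^N$ and $t\in[0,\infty]$
\begin{equation}\label{eq:V}
V_t(z)=\frac g{4N}\Big[\big(|z|^2-(N+2)a_t\big)^2-2(N+2)a_t^2\Big],
\qquad \beta_t=\alpha_N\Big(\frac13\int_\Lambda C_t^3+2r\Big).
\end{equation}
The lattice version of \eqref{eq:SPDE} is a finite dimensional gradient diffusion.
Under its invariant Gibbs measure $\nu^N_\eps$, the field $\phi=\sqrt2\,\Phi$ has law
\begin{equation}\label{eq:gibbs}
\mathcal Z^{-1}e^{-\cV(\phi)}\,\mathcal N(0,A^{-1})(\mathrm d\phi),\qquad
\cV(\phi)=\int_\Lambda\Big(V_\infty(\phi)+\frac{\beta_\infty}2|\phi|^2\Big).
\end{equation}
The polynomial $V_t$ is the Wick ordering of $\frac g{4N}|z|^4$, that is,
\begin{equation}\label{eq:heat}
\big(\partial_t+\tfrac12\dot a_t\Delta_z\big)V_t=0 .
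\end{equation}

Let $K_t$ be convolution with the kernel $\alpha_N\dot C_t(x)C_t(x)^2$, whose integral
is $\dot\beta_t$.

\begin{lemma}\label{lem:beta}
We have $0\le\dot\beta_t\lesssim N^{-1}\jb t^{-1}$,
$|\beta_t|\lesssim N^{-1}\log(2+t)$, and
\[
\|(\dot\beta_t-K_t)f\|_2\lesssim N^{-1}\jb t^{-2}\|Af\|_2 .
\]
\end{lemma}

\begin{proof}
The kernel of $\dot C_t=J_t^2$ is nonnegative with integral $(m+t)^{-2}$, so the first
two claims follow from \eqref{eq:a}. The symbol of $\dot\beta_t-K_t$ is nonnegative and
equals
\[
\alpha_N\int_\Lambda\dot C_tC_t^2\,(1-\cos2\pi n\cdot x)
\le\alpha_Na_t^2\big((m+t)^{-2}-(\omega_n+t)^{-2}\big)
\lesssim N^{-1}\jb t^{-2}\omega_n.\qedhere
\]
\end{proof}

\subsection{Uniform in $N$ estimates for stochastic terms}

Let $B$ be a standard Brownian motion in $L^2(\Lambda;\R^N)$ for a filtration
$(\cF_t)$. The field $W_t=\int_0^tJ_s\dif B_s$ has independent components with
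covariance $C_t$. We define, site by site,
\[
q_t=|W_t|^2-(N+2)a_t,\quad
F_t=\nabla V_t(W_t)=\frac gNq_tW_t,\quad
Q_t=\nabla^2V_t(W_t)=\frac gN\big(q_tI+2W_t\otimes W_t\big).
\]
Given $s\le t$, we resample the scales below $s$ by setting
$W_t'=W_t-W_s+\widetilde W_s$, where $\widetilde W$ is a copy of $W$ independent of
$\cF_\infty$. Then $W'_t$ has the law of $W_t$ and is independent of $\cF_s$. Let
$q_t',F_t',Q_t'$ be the corresponding functions of $W_t'$.

\begin{lemma}\label{lem:mom}
For $p<\infty$,
\[
\|W_t\|_p\lesssim\sqrt N\jb t^{1/4},\quad
\|q_t\|_p\lesssim\sqrt N\jb t^{1/2},\quad
\|F_t\|_p\lesssim\jb t^{3/4},\quad
\|Q_t\|_p\lesssim\jb t^{1/2}.
\]
The differences $W_t-W_t'$, $q_t-q_t'$ and $F_t-F_t'$ satisfy the respective bounds with
the additional factor $(\jb s/\jb t)^{1/4}$.
\end{lemma}

\begin{proof}
The components of $W_t$ and $W_t-W_t'$ have variances $a_t$ and $2a_s$. Both
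$q_t+2a_t=\sum_i(W_{t,i}^2-a_t)$ and
$q_t-q_t'=\sum_i(W_{t,i}-W'_{t,i})(W_{t,i}+W'_{t,i})$ are sums of $N$ independent,
identically distributed, centered variables. For $p\ge2$ the $L^p$ norm of such a sum
is $\lesssim\sqrt N$ times that of one summand. The rest is \eqref{eq:a} and
H\"older's inequality.
\end{proof}

By translation invariance, these are also bounds in $L^p(\PP)$ at each site.
The next lemma contains the cancellations that we need.

\begin{lemma}\label{lem:wick}
For $x,y\in\Lambda$,
\begin{equation}\label{eq:wick}
\E[W_t(x)\otimes F_t(y)]=0,\qquad \E[Q_t(x)Q_t(y)]=\alpha_NC_t(x-y)^2I .
\end{equation}
Moreover, $G_t=Q_tJ_t^2F_t-\dot\beta_tW_t$ satisfies, for $s\le t$,
\begin{equation}\label{eq:G}
\big\|J_s\E[G_t|\cF_s]\big\|_2\lesssim\jb t^{-3/2}\jb s^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:heat}, any partial derivative of $V_t$ evaluated at $W_t(x)$ is a
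martingale. For two such derivatives $f_t,h_t$, Wick's theorem for the increment
$W_t-W_s$ thus gives
\begin{equation}\label{eq:contract}
\E\big[f_t(W_t(x))h_t(W_t(y))\big|\cF_s\big]
=\sum_{j\ge0}\frac{D^j}{j!}\,\nabla^jf_s(W_s(x))\cdot\nabla^jh_s(W_s(y)),
\end{equation}
where $D=(C_t-C_s)(x-y)$. Now $\partial_{ijk}V_t(z)=\frac{2g}N\sum_lT_{ijkl}z_l$ with
$T_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$, and
\begin{equation}\label{eq:T}
\sum_kT_{ijkk}=(N+2)\delta_{ij},\qquad
\sum_{j,k,l}T_{ijkl}T_{i'jkl}=3(N+2)\delta_{ii'} .
\end{equation}
Take $s=0$. Only the fourth derivatives of $V_0$ are nonzero at the origin, and $z_i$
is a multiple of $\partial_i^3V_t$, so \eqref{eq:wick} follows.

For general $s$, the terms $j=0,1,2$ in \eqref{eq:contract} give
\[
\E[Q_t(x)F_t(y)|\cF_s]
=Q_s(x)F_s(y)+\frac{2g}ND\big(\tr Q_s(y)+2Q_s(y)\big)W_s(x)+\alpha_ND^2W_s(y).
\]
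Here $\tr Q_s=gq_s+\frac{2g}N|W_s|^2$, $0\le D\le a_t$ and
$|D^2-C_t(x-y)^2|\le2a_ta_s$. By Lemma~\ref{lem:mom}, the right hand side differs from
$\alpha_NC_t(x-y)^2W_s(y)$ by $O(\jb t^{1/2}\jb s^{3/4})$ in $L^2(\PP)$. Integrating
in $y$ against $\dot C_t(x-y)$ we obtain
\[
\big\|\E[G_t|\cF_s]-(K_t-\dot\beta_t)W_s\big\|_2\lesssim\jb t^{-3/2}\jb s^{3/4}.
\]
Apply $J_s$. By Lemma~\ref{lem:beta},
$\|(K_t-\dot\beta_t)J_sW_s\|_2\lesssim N^{-1}\jb t^{-2}\|W_s\|_2
\lesssim\jb t^{-2}\jb s^{1/4}$, and \eqref{eq:G} follows since $s\le t$.
\end{proof}

The following form of H\"older's inequality requires no independence.

\begin{lemma}\label{lem:mult}
Let $\zeta$ be a random field with $\zeta(x)\sim\mathcal N(0,\sigma^2I)$ on $\R^N$ for
each $x$, where $\sigma\lesssim1$. If $R>0$ and $f$ is a random field with
$\|f\|_2+N^{-1/2}\|f\|_4\lesssim R$, then
\[
\big\|(1+|\zeta|^2/N)f\big\|_2\lesssim R^{1/3}\|f\|_2^{2/3}.
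\]
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:mom}, $\||\zeta|^2/N-\sigma^2\|_{12}\lesssim N^{-1/2}$. So the left
hand side is $\lesssim\|f\|_2+N^{-1/2}\|f\|_{12/5}$, and
$\|f\|_{12/5}\le\|f\|_2^{2/3}\|f\|_4^{1/3}$.
\end{proof}

\subsection{Decomposition}

A \emph{drift} is a progressively measurable process $u$ in $L^2(\Lambda;\R^N)$ with
$\sup_t\jb t\|u_t\|_p<\infty$ for all $p<\infty$; no uniformity in $N$ or $\eps$ is
required here. For $t\in[0,\infty]$ we set
\[
U_t=\int_0^tJ_su_s\dif s,\quad \phi_t=W_t+U_t,\quad
\cJ_t(u)=\E\int_\Lambda V_t(\phi_t)+\frac{\beta_t}2\|\phi_t\|_2^2
+\frac12\int_0^t\|u_s\|_2^2\dif s .
\]
For fixed $N$ and $\eps$, both $W_t$ and $U_t$ converge in every $\|\cdot\|_p$ as
$t\to\infty$. Hence $\cJ_t(u)\to\cJ_\infty(u)$, and the stochastic integrals below are
true martingales.

\begin{lemma}\label{lem:opt}
On a suitable filtered probability space there is a drift $u$ such that:
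\begin{enumerate}
\item[(i)] $\phi_\infty$ has law \eqref{eq:gibbs}, and the components of $U_\infty$ are
exchangeable;
\item[(ii)] $\cJ_\infty(u)\le\cJ_\infty(\bar u)$ for every drift $\bar u$;
\item[(iii)] $\|U_t\|_p\le\|U_\infty\|_p$ and $\|u_t\|_p\le2\|U_\infty\|_p$ for all $t$
and $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall F\"ollmer's construction. Let $B^0$ be a Brownian motion under $\PP_0$, let
$\phi_t=\int_0^tJ_s\dif B^0_s$, and let
$\mathrm d\PP=\mathcal Z^{-1}e^{-\cV(\phi_\infty)}\dif\PP_0$. Under $\PP$,
$\phi_\infty$ has law \eqref{eq:gibbs}. The density on $\cF_t$ is
$h_t(\phi_t)/\mathcal Z$ with $h_t(f)=\E_0e^{-\cV(f+\phi_\infty-\phi_t)}$. By Girsanov's
theorem, $B_t=B^0_t-\int_0^tu_s\dif s$ is a Brownian motion under $\PP$, where
\[
u_t=J_t\nabla\log h_t(\phi_t)=-J_tM_t,\qquad M_t=\E[\nabla\cV(\phi_\infty)|\cF_t].
\]
Thus $u$ is a drift and $\phi_t=W_t+U_t$. The construction is symmetric in the
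components, which gives (i).

We have $\log\frac{\mathrm d\PP}{\mathrm d\PP_0}
=\int_0^\infty\int_\Lambda(u_t\cdot\mathrm dB_t+\frac12|u_t|^2\dif t)$, and taking
expectations gives $\cJ_\infty(u)=-\log\mathcal Z$. For any drift $\bar u$, the law of
$B+\int_0^\cdot\bar u_s\dif s$ has entropy at most
$\frac12\int_0^\infty\|\bar u_t\|_2^2\dif t$ relative to Wiener measure
\cite[Proposition~1]{Leh13}. By the Gibbs variational principle,
$\cJ_\infty(\bar u)\ge-\log\mathcal Z$, which is (ii).

Since $M$ is a martingale and $\int_t^\infty J_s^2\dif s=J_t$,
\[
\E[U_\infty|\cF_t]-U_t=-\int_t^\infty J_s^2M_t\dif s=u_t .
\]
Hence $\frac{\mathrm d}{\mathrm dt}\big((A+t)U_t\big)=U_t+u_t=\E[U_\infty|\cF_t]$, which
is \eqref{eq:average}. It follows that $\|U_t\|_p\le\frac t{m+t}\|U_\infty\|_p$, and the
last display then bounds $u_t$.
\end{proof}

For any drift we define
\begin{equation}\label{eq:ell}
v_t=u_t+J_tF_t,\qquad \ell_t=v_t+J_t(Q_tU_t),\qquad
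X_t=\int_0^tJ_s^2F_s\dif s,\qquad Y_t=\int_0^tJ_sv_s\dif s,
\end{equation}
so that $U=Y-X$. We also write $S(w,z)=\frac gN\big(|z|^2w+2(w\cdot z)z\big)$.

\begin{lemma}[Energy balance]\label{lem:energy}
There is a function $\gamma_t$, not depending on the drift, such that for almost every $t$
\[
\frac{\mathrm d}{\mathrm dt}\Big(\cJ_t(u)-\frac g{4N}\|U_t\|_4^4\Big)
=\frac12\|\ell_t\|_2^2+\gamma_t+\Xi_t ,
\]
where $\Xi=\Xi^1+\Xi^2+\Xi^3+\Xi^4$ and
\begin{align*}
\Xi^1_t&=-(G_t,Y_t), &
\Xi^2_t&=\tfrac12\big(\dot\beta_t\|U_t\|_2^2-\|J_t(Q_tU_t)\|_2^2\big),\\
\Xi^3_t&=\big(S(W_t,U_t),J_tu_t\big), &
\Xi^4_t&=\beta_t(\phi_t,J_tu_t).
\end{align*}
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:heat}, $\cJ_t(u)$ is absolutely continuous with derivative
\[
\big(\nabla V_t(\phi_t),J_tu_t\big)+\frac12\|u_t\|_2^2+\Xi_t^4
+\dot\beta_t(W_t,U_t)+\frac{\dot\beta_t}2\|U_t\|_2^2
+\frac N2\frac{\mathrm d}{\mathrm dt}(\beta_ta_t).
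\]
Expand $\nabla V_t(\phi_t)=F_t+Q_tU_t+S(W_t,U_t)+\frac gN|U_t|^2U_t$. The last two terms
contribute $\Xi^3_t+\frac g{4N}\frac{\mathrm d}{\mathrm dt}\|U_t\|_4^4$. For the first
two we complete the square:
\[
(F_t+Q_tU_t,J_tu_t)+\tfrac12\|u_t\|_2^2
=\tfrac12\|\ell_t\|_2^2-\tfrac12\|J_tF_t\|_2^2-(Q_tJ_t^2F_t,U_t)-\tfrac12\|J_t(Q_tU_t)\|_2^2 .
\]
Since $U=Y-X$, the identity holds with
$\gamma_t=\frac N2\frac{\mathrm d}{\mathrm dt}(\beta_ta_t)-\frac12\|J_tF_t\|_2^2+(G_t,X_t)$.
\end{proof}

\section{Uniform in $N$ estimates}\label{sec:uni}

We measure a drift by the number $R=R(u)\ge1$ defined by
\[
R^2=1+\int_0^\infty\|\ell_t\|_2^2\dif t
+\sup_{t\ge0}\Big(\|U_t\|_2^2+\|u_t\|_2^2+\frac1N\|U_t\|_4^4+\frac1N\|u_t\|_4^4\Big).
\]
It is finite, because for fixed $\eps$ the moments of $F_t$ and $Q_t$ are bounded in $t$.
The main result of this section is the following.

\begin{theorem}\label{th:uni}
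The drift of Lemma~\ref{lem:opt} satisfies $R(u)\lesssim1$, uniformly in $N$ and $\eps$.
\end{theorem}

It rests on the following bound, valid for every drift and every $s\ge0$:
\begin{equation}\label{eq:key}
\int_s^\infty|\Xi_t|\dif t\lesssim\jb s^{-1/12}R^2 .
\end{equation}

We will use two consequences of the definition of $R$ repeatedly. First,
$N^{-1/2}\|U_t\|_4^2\le R$. Second, Lemma~\ref{lem:mult} applies to $f=U_s$, $f=U_t-U_s$
and $f=\jb tJ_tv_t$. With $\zeta=\jb t^{-1/4}W_t$, both $\jb t^{-1/2}|Q_t|$ and
$|\zeta|/\sqrt N$ are $\lesssim1+|\zeta|^2/N$. So for these $f$,
\begin{equation}\label{eq:mult}
\|Q_tf\|_2\lesssim\jb t^{1/2}R^{1/3}\|f\|_2^{2/3},\qquad
N^{-1/2}\big\||W_t||f|\big\|_2\lesssim\jb t^{1/4}R^{1/3}\|f\|_2^{2/3}.
\end{equation}

\subsection{Uniform estimates based on \eqref{eq:key}}

We first construct a competitor by approximately solving $\ell=0$.

\begin{lemma}\label{lem:comp}
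There is a drift $\bar u$ with $R(\bar u)\lesssim1$.
\end{lemma}

\begin{proof}
Let $\bar Q_t=Q_t\mathbf 1\{|Q_t|\le\jb t^{3/4}\}$, site by site, and solve the linear
ordinary differential equation
\[
\frac{\mathrm d}{\mathrm dt}\bar U_t=J_t\bar u_t,\qquad
\bar u_t=-J_t(F_t+\bar Q_t\bar U_t),\qquad\bar U_0=0 .
\]
As $\jb t^{-2}\jb t^{3/4}$ is integrable, Gronwall's lemma gives, pathwise,
\[
\sup_t\|\bar U_t\|_{L^p(\Lambda)}\lesssim\int_0^\infty\jb t^{-2}\|F_t\|_{L^p(\Lambda)}\dif t .
\]
By Lemma~\ref{lem:mom}, $\|\bar U_t\|_p+\|\bar u_t\|_p\lesssim1$ for all $p<\infty$.
For fixed $\eps$, $\|F_t+\bar Q_t\bar U_t\|_p$ is bounded in $t$, so $\bar u$ is a drift.
Finally $\bar\ell_t=J_t\big((Q_t-\bar Q_t)\bar U_t\big)$ and
$|Q_t-\bar Q_t|\le\jb t^{-3/4}|Q_t|^2$. Hence $\|\bar\ell_t\|_2\lesssim\jb t^{-3/4}$,
which is square integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
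Below $c$ and $c_s$ denote constants independent of $N$ and $\eps$, and only $c_s$ may
depend on $s$.

\smallskip
{\sc Step 1} (Comparison of costs).
For any drift let
\begin{equation}\label{eq:psi}
\psi_s=|\phi_s|^2-(N+2)a_s=q_s+2W_s\cdot U_s+|U_s|^2 .
\end{equation}
We have $|\beta_s|\le c_s/N$ and
$N^{-1}\|\phi_s\|_2^2\le2a_s+2N^{-1}\|U_s\|_4^2\le c_sR$. So by \eqref{eq:V},
\[
\Big|\cJ_s(u)-\frac g{4N}\|\psi_s\|_2^2-\frac12\int_0^s\|u_t\|_2^2\dif t\Big|\le c_sR .
\]
For the competitor, Lemma~\ref{lem:mom} and \eqref{eq:mult} bound the three terms of
\eqref{eq:psi} by $c_s\sqrt N$ in $\|\cdot\|_2$, so $\cJ_s(\bar u)\le c_s$.

From now on $u$ is the drift of Lemma~\ref{lem:opt} and $R=R(u)$. Integrate
Lemma~\ref{lem:energy} over $[s,\infty)$ for $u$ and for $\bar u$, and subtract, so that
$\gamma$ cancels. Using $\cJ_\infty(u)\le\cJ_\infty(\bar u)$, \eqref{eq:key} and
$R(\bar u)\lesssim1$, we find that
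\[
\cE_s:=\frac1N\|\psi_s\|_2^2+\frac1N\big(\|U_\infty\|_4^4-\|U_s\|_4^4\big)
+\int_0^s\|u_t\|_2^2\dif t+\int_s^\infty\|\ell_t\|_2^2\dif t ,
\]
whose four terms are nonnegative by Lemma~\ref{lem:opt}(iii), satisfies
\begin{equation}\label{eq:E}
\cE_s\le c_sR+c\jb s^{-1/12}R^2 .
\end{equation}

{\sc Step 2} (Reduction to the $L^2$ norm).
Let $y=\|U_\infty\|_2$, so that $\|U_t\|_2\le y\le R$ for all $t$. Solve \eqref{eq:psi}
for $|U_s|^2$, and recall that $\ell_t=u_t+J_tF_t+J_t(Q_tU_t)$. By Lemma~\ref{lem:mom}
and \eqref{eq:mult},
\[
\frac1N\|U_s\|_4^4+\int_0^s\|\ell_t\|_2^2\dif t\le c\,\cE_s+c_s\big(1+R^{2/3}y^{4/3}\big).
\]
Together with Lemma~\ref{lem:opt}(iii) and $y^2\le R^{2/3}y^{4/3}$, this gives
\[
R^2\le c\Big(1+y^2+\frac1N\|U_\infty\|_4^4+\int_0^\infty\|\ell_t\|_2^2\dif t\Big)
\le c\,\cE_s+c_s\big(1+R^{2/3}y^{4/3}\big).
\]
Insert \eqref{eq:E} and fix $s$ so large that the term $c\jb s^{-1/12}R^2$ is absorbed.
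Then $R^2\lesssim R+R^{2/3}y^{4/3}$, that is, $R\lesssim1+y$.

\smallskip
{\sc Step 3} (The $L^2$ norm).
Let $s$ be arbitrary again. By Cauchy--Schwarz,
$\|U_s\|_2^2\le m^{-1}\int_0^s\|u_t\|_2^2\dif t\le\cE_s/m$. By \eqref{eq:incr} below,
$\|U_\infty-U_s\|_2\lesssim\jb s^{-1/4}R$. Hence Step 2 and \eqref{eq:E} give
\[
R^2\le c(1+y^2)\le c_sR+c\jb s^{-1/12}R^2 .
\]
A second choice of $s$ yields $R\lesssim1$.
\end{proof}

\subsection{Proof of \eqref{eq:key}}

Let $u$ be any drift and put $\rho_t=R+\jb t^{1/2}\|\ell_t\|_2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:rho}
\int_s^\infty\jb t^{-1-\theta}\rho_t\dif t\lesssim\jb s^{-\theta}R\qquad(\theta>0).
\end{equation}
It therefore suffices to show that
\begin{equation}\label{eq:goal}
|\Xi^j_t|\lesssim\jb t^{-13/12}R\rho_t,\qquad j=1,2,3,4 .
\end{equation}
From \eqref{eq:ell}, \eqref{eq:mult} and Lemma~\ref{lem:mom} we have, in turn,
\begin{equation}\label{eq:v}
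\|v_t\|_2\lesssim\jb t^{-1/2}\rho_t,\qquad
\|u_t\|_2\lesssim\jb t^{-1/4}\rho_t,\qquad
N^{-1/2}\big\||W_t||J_tv_t|\big\|_2\lesssim\jb t^{-13/12}\rho_t ,
\end{equation}
the last exponent being $\frac14-1-\frac13$. By the definition of $U$, \eqref{eq:v} and
\eqref{eq:rho},
\begin{equation}\label{eq:incr}
\|U_t-U_s\|_2\lesssim\jb s^{-1/4}R\quad(s\le t\le\infty),\qquad \|AU_s\|_2\le sR .
\end{equation}

{\sc Step 1} (The linear term).
Since $v$ is adapted, \eqref{eq:G}, \eqref{eq:v} and \eqref{eq:rho} give
\[
|\Xi^1_t|=\Big|\int_0^t\big(J_s\E[G_t|\cF_s],v_s\big)\dif s\Big|
\lesssim\jb t^{-3/2}\int_0^t\jb s^{-3/4}\rho_s\dif s\lesssim\jb t^{-7/6}R ,
\]
where we used $\jb s^{-3/4}\le\jb t^{1/3}\jb s^{-13/12}$.

\smallskip
{\sc Step 2} (The quadratic term).
In this step and the next, $s\le t$ is defined by $\jb s=\jb t^{1/2}$, and primes refer
to resampling below $s$. We have
$|Q_t-Q_t'|\le\frac{3g}N|W_t-W_t'|(|W_t|+|W_t'|)$. Lemma~\ref{lem:mult}, with $\zeta$
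equal to $\jb s^{-1/4}(W_t-W_t')$, $\jb t^{-1/4}W_t$ and $\jb t^{-1/4}W_t'$, gives
$\|(Q_t-Q_t')U_s\|_2\lesssim\jb t^{1/4}\jb s^{1/4}R$. By \eqref{eq:mult} and
\eqref{eq:incr}, $\|Q_t(U_t-U_s)\|_2\lesssim\jb t^{1/2}\jb s^{-1/6}R$. Thus
$\|Q_tU_t-Q_t'U_s\|_2\lesssim\jb t^{5/12}R$, while $\|Q_tU_t\|_2\lesssim\jb t^{1/2}R$.
It follows that
\[
\Big|\|J_t(Q_tU_t)\|_2^2-\|J_t(Q_t'U_s)\|_2^2\Big|\lesssim\jb t^{-13/12}R^2 .
\]
Since $Q'_t$ and $U_s$ are independent, \eqref{eq:wick} gives
$\|J_t(Q_t'U_s)\|_2^2=(U_s,K_tU_s)$. Finally, by Lemma~\ref{lem:beta} and \eqref{eq:incr},
\[
\big|(U_s,K_tU_s)-\dot\beta_t\|U_t\|_2^2\big|
\lesssim\jb t^{-2}R\|AU_s\|_2+\jb t^{-1}R\|U_t-U_s\|_2\lesssim\jb t^{-9/8}R^2 .
\]

{\sc Step 3} (The cubic term).
Write $J_tu_t=J_tv_t-J_t^2F_t$. By \eqref{eq:v},
\[
\big|\big(S(W_t,U_t),J_tv_t\big)\big|
\lesssim N^{-1}\|U_t\|_4^2\,\big\||W_t||J_tv_t|\big\|_2\lesssim\jb t^{-13/12}R\rho_t .
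\]
For the other part, note that $\big(S(W_t',U_s),J_t^2F_t'\big)=0$ by independence and
\eqref{eq:wick}, because $S$ is linear in its first argument. Replacing successively
$U_t$ by $U_s$, $W_t$ by $W'_t$ and $F_t$ by $F_t'$, we get
\begin{align*}
\big|\big(S(W_t,U_t),J_t^2F_t\big)\big|
&\lesssim N^{-1}\jb t^{-2}\|U_t-U_s\|_2\big(\|U_t\|_4+\|U_s\|_4\big)\|W_t\|_8\|F_t\|_8\\
&\quad+N^{-1}\jb t^{-2}\|U_s\|_4^2\big(\|W_t-W_t'\|_4\|F_t\|_4+\|W_t'\|_4\|F_t-F_t'\|_4\big)\\
&\lesssim\jb t^{-1}\jb s^{-1/4}R^2+\jb t^{-1}(\jb s/\jb t)^{1/4}R
\lesssim\jb t^{-9/8}R^2 ,
\end{align*}
by Lemma~\ref{lem:mom} and \eqref{eq:incr}.

\smallskip
{\sc Step 4} (The mass term).
By \eqref{eq:wick}, $(W_t,J_tu_t)=(W_t,J_tv_t)$. So Lemma~\ref{lem:beta} and
\eqref{eq:v} give
\[
|\Xi^4_t|\lesssim\frac{\log(2+t)}{N\jb t}\big(\|W_t\|_2\|v_t\|_2+\|U_t\|_2\|u_t\|_2\big)
\lesssim\log(2+t)\jb t^{-5/4}R\rho_t .
\]
As $1\le R\le\rho_t$, this proves \eqref{eq:goal} and hence \eqref{eq:key}.\qed

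\section{Convergence of measures and tightness of observables}\label{sec:conv}

In this section $u$ is the drift of Lemma~\ref{lem:opt}, so $R\lesssim1$. Lattice
functions are extended to $\T^3$ by $\Ext f=\sum_{n\in\Lambda^*}\hat f(n)e_n$, which is
an isometry for the $L^2$ norms.

\subsection{Removal of the lattice cutoff}

We quote the following facts about \eqref{eq:SPDE}. They contain no estimate that is
uniform in $N$.

\begin{proposition}\label{prop:fixedN}
Fix $N$ and $\kappa\in(0,\frac16)$, and let $\mathcal X=(\bC^{-\frac12-\kappa})^N$.
\begin{enumerate}
\item[(a)] For every initial condition in $\mathcal X$, the solutions of \eqref{eq:SPDE}
with mollified noise converge in probability to a global solution $\Phi$. It is a Markov
process on $\mathcal X$ with at most one invariant probability measure.
\item[(b)] Let $\Phi^\eps$ solve the lattice version of \eqref{eq:SPDE}, driven by the
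Fourier modes $n\in\Lambda^*$ of $\xi$. If $\Ext\Phi^\eps(0)\to\Phi(0)$ in $\mathcal X$,
then $\Ext\Phi^\eps(t)\to\Phi(t)$ in probability in $\mathcal X$ for every $t\ge0$.
\end{enumerate}
\end{proposition}

Part (a) is presupposed by the definition of $\nu^N$. It is taken in \cite{SZZ22} from
the scalar theory: \cite{Hai14,CC18} for local solutions, \cite{MW17} for non-explosion,
and \cite{HM18b,HS22} for uniqueness. Part (b), up to the explosion time, is
\cite[Theorem~1.1]{ZZ18}; see also \cite[Theorem~1.1]{HM18a}, and
\cite[Remark~4.1]{SZZ22} for the present model.

The proof of (b) is also written for $N=1$, and the passage to a fixed $N$ is the same
as for the local theory in (a). The deterministic estimates are multilinear, so they
apply to each monomial $\Phi_j^2\Phi_i$. The stochastic objects are the scalar ones with
an index attached to each noise. Each Wiener chaos component of order $d$ is a finite
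sum of multiple integrals of the scalar kernels against $\xi_{i_1},\dots,\xi_{i_d}$.
Whatever the indices, such an integral has second moment at most $d!$ times the squared
$L^2$ norm of its kernel, so the scalar bounds and convergence statements carry over.
Finally, contractions force indices to agree. By \eqref{eq:T} this turns the scalar
coefficients $3$ and $9$ of the counterterms into the $N+2$ and $3(N+2)$ of
\eqref{eq:SPDE}.

\begin{lemma}\label{lem:limit}
For fixed $N$, the law of $\Ext\phi_\infty/\sqrt2$ converges weakly on $\mathcal X$ to
$\nu^N$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We first prove tightness, using $\phi_\infty=W_\infty-X_\infty+Y_\infty$. For
$0\le\theta<\frac12$, \eqref{eq:v} and \eqref{eq:rho} give
\[
\|A^\theta Y_\infty\|_2\lesssim\int_0^\infty\jb t^{\theta-1}\|v_t\|_2\dif t\lesssim1 .
\]
So $\Ext Y_\infty$ has bounded second moment in $H^{2\theta}\subset\bC^{2\theta-3/2}$.
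The fields $W_\infty$ and $X_\infty$ are translation invariant in law, so their Fourier
coefficients are orthogonal, and $\|X_\infty\|_2\lesssim1$. The $j$-th Littlewood--Paley
block of $\Ext(W_\infty-X_\infty)$ therefore has second moment $\lesssim N2^j$ at every
point. It is a Gaussian polynomial of degree three, so hypercontractivity and Besov
embedding bound the moments of $\Ext(W_\infty-X_\infty)$ in
$\bC^{-\frac12-\frac\kappa2}$, uniformly in $\eps$. Tightness on $\mathcal X$ follows by
compact embedding.

We identify a limit point $\mu$ as in \cite{HM18a}. Along the subsequence, realize
$\Phi^\eps(0)\sim\nu^N_\eps$, independently of $\xi$, so that
$\Ext\Phi^\eps(0)\to\Phi(0)\sim\mu$ almost surely. Since $\Phi^\eps(t)\sim\nu_\eps^N$,
part (b) shows that $\Phi(t)\sim\mu$. Thus $\mu$ is invariant, and $\mu=\nu^N$ by (a).
\end{proof}

\subsection{Convergence of measures}

\begin{proof}[Proof of Theorem~\ref{th:1}]
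By exchangeability and Theorem~\ref{th:uni}, for every $i$,
\[
\E\|\Ext\phi_{\infty,i}-\Ext W_{\infty,i}\|_{L^2}^2=\frac1N\|U_\infty\|_2^2\lesssim\frac1N .
\]
As $\eps\to0$, the two marginals of $(\Ext\phi_\infty,\Ext W_\infty)/\sqrt2$ converge on
$(H^{-1})^N$ to $\nu^N$ and $\nu^{\otimes N}$. Any joint limit point $(\Phi,Z)$ satisfies
\eqref{eq:coupling}, by lower semicontinuity of the $L^2$ norm. Summing over $i\le k$
and using $L^2\subset H^{-\frac12-\kappa}$ gives the Wasserstein bound. By
\eqref{eq:coupling}, $\nu^{N,i}$ converges weakly to $\nu$ on the Polish space
$H^{-\frac12-\kappa}$, so the sequence is tight.
\end{proof}

\subsection{Observables}\label{sec:obs}

For $\Phi\sim\nu^N$ the Wick square is the limit in probability, as a distribution,
\begin{equation}\label{eq:wicksq}
{:}\Phi_i^2{:}=\lim_{\delta\to0}\big((e^{\delta\Delta}\Phi_i)^2-\E(e^{\delta\Delta}Z_i)^2\big).
\end{equation}
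This is the object of \cite[Section~4.3]{SZZ22}, which is defined by expanding the square
of the stationary solution. Indeed, by the local theory $\Phi_i$ is the sum of $Z_i$, a
linear combination of the fields $\LL^{-1}{:}Z_j^2Z_i{:}$, and a remainder in
$\bC^{1-\kappa}$. All terms of the square are continuous functions of these, except
${:}Z_i^2{:}$ and the resonant products of $Z_i$ with $\LL^{-1}{:}Z_j^2Z_i{:}$. The
smoothing multiplies the chaos kernels of the latter, in Fourier variables, by factors
in $[0,1]$ tending to one, so \eqref{eq:wicksq} follows by dominated convergence.

Fix $\kappa\in(0,\frac12)$. For a random field on $\Lambda$ put
$\|f\|_-^2=\E\sum_{n\in\Lambda^*}\omega_n^{-1-\kappa}|\hat f(n)|^2\lesssim\|f\|_2^2$.

\begin{lemma}\label{lem:obs}
Let $P=e^{\delta\Delta_\eps}$ and $O=N^{-1/2}\big(|P\phi_\infty|^2-\E|PW_\infty|^2\big)$.
Then $\|O\|_-\lesssim1$, uniformly in $N$, $\eps$ and $\delta>0$.
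\end{lemma}

\begin{proof}
The operator $P$ is a contraction for each $\|\cdot\|_p$. With
$H_t=N^{-1/2}PW_t\cdot PJ_t^2F_t$, It\^o's formula gives
\[
O=\frac{|PU_\infty|^2}{\sqrt N}
+\frac2{\sqrt N}\int_0^\infty PW_t\cdot PJ_tv_t\dif t
+\frac2{\sqrt N}\int_0^\infty P\phi_t\cdot PJ_t\dif B_t-2\int_0^\infty H_t\dif t .
\]
The first term is at most $R$ in $\|\cdot\|_2$. The second is $\lesssim R$ by
\eqref{eq:rho}, since Lemma~\ref{lem:mult} gives the last bound of \eqref{eq:v} also with
$P$ inserted in both factors.

For the third term, splitting the sum at $\omega_n=\jb t$ shows that for every
$n'\in\Lambda^*$
\[
\sum_n\omega_n^{-1-\kappa}(\omega_{n'-n}+t)^{-2}
\lesssim\jb t^{-2}\jb t^{\frac12-\kappa}+\jb t^{-1-\kappa}\dot a_t\lesssim\jb t^{-\frac32-\kappa}.
\]
By It\^o's isometry, the square of its norm $\|\cdot\|_-$ is therefore
$\lesssim\int_0^\infty\jb t^{-\frac32-\kappa}N^{-1}\|\phi_t\|_2^2\dif t$. This is
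bounded, because $\|\phi_t\|_2^2\lesssim N\jb t^{1/2}$.

Finally, $H_t$ is centered by \eqref{eq:wick}, and $\|H_t\|_2\lesssim\jb t^{-1}$. The
covariance of $W_t$ is at most $m^{-1}$ as an operator, so the Gaussian Poincar\'e
inequality gives
\[
\E|\hat H_t(n)|^2\le\frac1{mN}
\big\|P(e_{-n}PJ_t^2F_t)+Q_tJ_t^2P(e_{-n}PW_t)\big\|_2^2\lesssim\jb t^{-5/2}.
\]
Using this for $\omega_n\le\jb t^{1/3}$, and Parseval's identity for the other $n$, we get
\[
\|H_t\|_-^2\lesssim\jb t^{1/6}\jb t^{-5/2}+\jb t^{-1/3}\jb t^{-2}\lesssim\jb t^{-7/3}.
\]
Hence $\int_0^\infty\|H_t\|_-\dif t\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We may assume $\kappa<\frac12$. Fix $N$ and $\delta$, and use Lemma~\ref{lem:limit} to
realize $\Ext\phi_\infty\to\sqrt2\,\Phi$ almost surely. The symbol of $P$ is at most
$e^{-16\delta|n|^2}$ and tends to that of $e^{\delta\Delta}$. Hence
$\Ext P\phi_\infty\to\sqrt2\,e^{\delta\Delta}\Phi$ uniformly, and
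$\E|PW_\infty|^2\to2\E|e^{\delta\Delta}Z|^2$. So each Riemann sum $\hat O(n)$ converges to
the $n$-th Fourier coefficient of
$2N^{-1/2}\big(|e^{\delta\Delta}\Phi|^2-\E|e^{\delta\Delta}Z|^2\big)$. Apply Fatou's lemma
to Lemma~\ref{lem:obs}, first as $\eps\to0$ and then, by \eqref{eq:wicksq}, as
$\delta\to0$. This gives the moment bound. Tightness follows because $\kappa$ is
arbitrary and $H^{-1-\kappa/2}$ embeds compactly in $B^{-1-\kappa}_{1,1}$.
\end{proof}

\end{document}
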